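\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pto}{\xrightarrow{\P}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Recovering Small Communities One Pair at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recovery guarantees of G\"osgens and Dreveton for
the planted partition model with communities of arbitrary number and sizes.
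Their algorithm, Diamond Percolation, deletes each edge that lies in fewer than
two triangles and returns the components. We observe that it separates two given
vertices of a community of size $s$ and density $p$ with probability
exponentially small in $sp^2$. \emph{Exact}, \emph{almost exact} and \emph{weak}
recovery follow from this estimate by a union bound, Markov's inequality and
Chebyshev's inequality, respectively. The first two results come out under
weaker conditions than before. For weak recovery we obtain the original bounds
when the community sizes are deterministic. For random sizes, we show that the
original statements need an extra concentration hypothesis, and we prove them
with it. Finally, the same estimate gives a short treatment of \emph{power-law}
community sizes.
\end{abstract}

\section{Introduction}

The planted partition model (PPM) is a standard test case for community
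detection. A hidden partition splits $n$ vertices into communities, two vertices
are adjacent with probability $p$ within a community and $q$ across communities,
and the task is to find the partition from the graph. Much of the theory
concerns a few communities of comparable size (see the survey~\cite{abbe}).

G\"osgens and Dreveton~\cite{GD} consider the opposite situation, in which
communities are numerous, small and unequal. They analyze a parameter-free rule
called Diamond Percolation. Their main result is that, for small enough $q$ and
large enough $p$, this rule recovers communities of logarithmic size exactly,
communities of diverging size almost exactly, and communities of bounded size
weakly. Their proof treats large and small communities by different methods. A
large community is shown to be recovered in its entirety, because all of its
pairs have two common neighbors. Bounded communities require a separate
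concentration argument.

This work replaces both methods by one estimate on a \emph{single pair} of
vertices (Lemma~\ref{lem:pair}). Two vertices of a community of size $s$ have
about $sp^2$ common neighbors. When this number is large, they are very likely
to be joined by a path of length two whose edges both survive. The resulting
bound is summed along a spanning star for exact recovery and averaged over pairs
for almost exact recovery. For weak recovery it bounds the variance of the
number of missed pairs, whatever the community sizes are.

The shorter argument also gives more. Let $s_n$ be the lower bound on the
relevant community sizes. For almost exact recovery we need only
$s_np^2\to\infty$, where~\cite{GD} needs $s_np^2$ to exceed $2\log s_n$. For
exact recovery, a $\log\log$ term disappears.

The two weak recovery theorems of~\cite{GD} cannot be proved exactly as stated,
because they fail for some random partitions (Example~\ref{ex:counter}). Under
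their hypotheses we prove a random lower bound on the squared correlation whose
mean tends to the claimed value. The original conclusions follow whenever this
bound concentrates, and in particular whenever the community sizes are
deterministic. As an application, we derive all three types of recovery for
power-law partitions.

\medskip
\noindent\textbf{Notation.} We write $G$ for the graph on $[n]=\{1,\dots,n\}$,
$T$ for the planted partition and $C$ for the detected one. These objects, as
well as $p$ and $q$, depend on $n$. The community of vertex $i$ is $T(i)$, and
$S_n$ is the size of the community of a uniformly chosen vertex. We put
$N=\binom n2$, $m_A=\binom{|A|}2$ for a set $A$, $m_T=\sum_{A\in T}m_A$ for a
partition $T$, and $\mu_n=\E[m_T]$. The subgraph induced by $A$ is $G[A]$. We
write $a_n\ll b_n$ for $a_n/b_n\to0$, w.h.p.\ for ``with probability tending to
one'', and $o_\P(1)$ for a term that tends to zero in probability.

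\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:setting} defines the
problem and reviews earlier work. Section~\ref{sec:framework} states the
algorithm and our tools. The recovery theorems are in
Section~\ref{sec:recovery}, the power-law application is in
Section~\ref{sec:powerlaw}, and Section~\ref{sec:discussion} lists open points.
All proofs are in the appendix. They use no result of~\cite{GD}.

\section{Problem Setting}\label{sec:setting}

Let $T$ be a random partition of $[n]$. Given $T$, the edges of $G$ are
independent. A pair of vertices is an edge with probability $p$ if it lies
inside a community, and with probability $q$ if it does not.

\subsection{Recovery Criteria}

Let $m_{CT}$ be the number of pairs that lie inside a block of $C$ and inside a
block of $T$. As in~\cite{GD}, performance is measured by the correlation
coefficient studied in~\cite{GTP},
\begin{equation}\label{eq:rho}
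 \rho=\rho(C,T)=\frac{Nm_{CT}-m_Cm_T}{\sqrt{m_C(N-m_C)\,m_T(N-m_T)}}\in[-1,1].
\end{equation}
If the denominator vanishes, we set $\rho=\ind\{C=T\}$. Thus $\rho=1$ if and
only if $C=T$. Recovery is
\begin{itemize}
 \item \emph{exact} if $C=T$ w.h.p.;
 \item \emph{almost exact} if $\rho\pto1$;
 \item \emph{weak} if $\rho\ge\rho_0+o_\P(1)$ for a constant $\rho_0>0$.
\end{itemize}

\subsection{Random Partitions}

For a function $f$ of the community size, we denote its average over
intra-community pairs by
\[
 \avg f=\frac1{m_T}\sum_{A\in T}m_Af(|A|),
\]
with $\avg f=0$ if $m_T=0$. This is a random variable determined by $T$. For
instance, $\avg{\ind_{\ge t}}$ is the fraction of intra-community pairs that lie
in communities of size at least $t$. Since
$2m_T\avg f=\sum_i(|T(i)|-1)f(|T(i)|)$, we have, for $\mu_n>0$,
\begin{equation}\label{eq:average}
 \E\left[\frac{m_T}{\mu_n}\avg f\right]=\frac{\E[(S_n-1)f(S_n)]}{\E[S_n-1]}.
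\end{equation}
The case $f=\ind_{<t}$ measures the weight of small communities, and we denote
it by
\[
 \varepsilon_n(t)=\frac{\E[(S_n-1)\ind\{S_n<t\}]}{\E[S_n-1]}.
\]

\subsection{Related Works}

\noindent\textbf{Common-neighbor rules.} Chen and Xu~\cite{CX} analyze exact
recovery by counting common neighbors for a growing number of equal communities,
and Jalali et al.~\cite{JHDF} treat unequal ones. Their thresholds depend on the
model parameters. Tsourakakis, Pachocki and Mitzenmacher~\cite{TPM} cluster by
deleting edges with few triangles, and their experiments include the threshold
used here. The guarantees that we reprove, and the assumptions under which they
are stated, are due to G\"osgens and Dreveton~\cite{GD}.

\medskip
\noindent\textbf{The original proof.} We keep three ideas from~\cite{GD}: ruling
out false merges by a first moment, simplifying \eqref{eq:rho} when there are
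none, and running the algorithm on the intra-community edges alone. What changes
is the analysis inside the communities. For exact and almost exact recovery,
\cite{GD} takes a union bound over all pairs of a community, which is the source
of the logarithm in the almost exact condition. For bounded communities, it
combines a monotonicity theorem for $\rho$ from~\cite{GTP}, a truncation of the
sizes at $\mu_n^{1/3}$, Hoeffding's inequality below the truncation level and a
separate estimate above it. None of these steps is needed here.

\section{Theoretical Framework and Algorithm}\label{sec:framework}

\subsection{Diamond Percolation}

Given a graph $H$, Diamond Percolation keeps an edge if its endpoints have at
least two common neighbors in $H$. Its output $\cD(H)$ is the partition of the
vertices into the connected components of the kept edges. From now on,
$C=\cD(G)$.

\subsection{Technical Tools for Studying the Algorithm}

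The algorithm can err by merging two communities or by splitting one. We write
$C\preceq T$ if every block of $C$ is contained in a community, that is, if
there is no merge. The following assumption from~\cite{GD} makes merges
unlikely.

\begin{assumption}[Size-sparsity]\label{ass:sparse}
 $n^2\E[S_n^2]p^2q^3\to0$ and $n^4q^5\to0$.
\end{assumption}

\begin{lemma}\label{lem:merge}
 $\P(C\not\preceq T)\le 2n^2\E[S_n^2]p^2q^3+n^4q^5$.
\end{lemma}

We turn to splits. Let $H$ be an Erd\H{o}s--R\'enyi graph on $[s]$ with edge
probability $p$. Let $\delta(s)=\delta_p(s)$ be the probability that $\cD(H)$
separates the vertices $1$ and $2$, and put $\delta(1)=0$.

\begin{lemma}[Pair estimate]\label{lem:pair}
 There is an absolute constant $K$ such that, for all $s$ and $p$,
 \[
  \delta(s)\le K\min\left\{s\,e^{-sp^2},\ e^{-sp^2/2}\right\}.
 \]
\end{lemma}

The next proposition turns $\delta$ into recovery guarantees. Its three parts
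are the union bound, Markov's inequality and Chebyshev's inequality.

\begin{proposition}\label{prop:main}
 Let Assumption~\ref{ass:sparse} hold.
 \begin{enumerate}
  \item[(i)] If $\sum_{A\in T}(|A|-1)\delta(|A|)\pto0$, then $C=T$ w.h.p.
 \end{enumerate}
 Suppose in addition that
 \begin{equation}\label{eq:nondegenerate}
  m_T\pto\infty\qquad\text{and}\qquad m_T/N\pto0.
 \end{equation}
 \begin{enumerate}
  \item[(ii)] If $s_np^2\to\infty$, then
   $\rho\ge\sqrt{\avg{\ind_{\ge s_n}}}+o_\P(1)$.
  \item[(iii)] If $p>0$ is fixed, then $\rho\ge\sqrt{\avg{1-\delta}}+o_\P(1)$.
 \end{enumerate}
\end{proposition}

The second assumption from~\cite{GD} implies \eqref{eq:nondegenerate}. Through
\eqref{eq:average}, it also relates these bounds to the law of $S_n$.

\begin{assumption}[Concentration of $m_T$]\label{ass:conc}
 $1\ll\mu_n\ll n^2$ and $m_T/\mu_n\pto1$.
\end{assumption}

\section{Recovery of Planted Partitions}\label{sec:recovery}

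\subsection{Exact Recovery}

\begin{theorem}\label{thm:exact}
 Let Assumption~\ref{ass:sparse} hold, and suppose that w.h.p.\ every community
 is a singleton or has at least $s_n$ vertices. If $\mu_ne^{-s_np^2}\to0$, then
 Diamond Percolation achieves exact recovery.
\end{theorem}

The theorem in \cite[Section~4.1]{GD} asks for $s_n\to\infty$ and
$s_np^2=\log\mu_n+\log\log\mu_n+\omega(1)$. This implies our condition when
$\mu_n\ge e$. Along indices with $\mu_n<e$ there is nothing to recover: by
Markov's inequality $m_T<\binom{s_n}2$ w.h.p., so all communities are singletons
and Lemma~\ref{lem:merge} gives $C=T$ w.h.p.

\subsection{Almost Exact Recovery}

\begin{theorem}\label{thm:almost}
 Let Assumptions~\ref{ass:sparse} and~\ref{ass:conc} hold. If
 $\varepsilon_n(s_n)\to0$ and $s_np^2\to\infty$, then Diamond Percolation
 achieves almost exact recovery.
\end{theorem}

This contains the theorem in \cite[Section~4.2]{GD}, where the last condition is
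replaced by $s_n\to\infty$ and $s_np^2=2\log s_n+\log\log s_n+\omega(1)$.

\begin{example}
 Take $\lfloor n/s_n\rfloor$ communities of size $s_n\ll\sqrt n$, let the other
 vertices be singletons, and let $q=O(1/n)$. Recovery is exact if
 $s_np^2-\log(ns_n)\to\infty$, and almost exact if $s_np^2\to\infty$.
\end{example}

\subsection{Weak Recovery}

There are two settings, one for large communities and one for bounded ones.

\begin{theorem}\label{thm:weak}
 Let Assumptions~\ref{ass:sparse} and~\ref{ass:conc} hold, together with one of
 the following.
 \begin{enumerate}
  \item[(a)] $s_np^2\to\infty$ and $\varepsilon_n(s_n)\to\varepsilon<1$. In this
   case, put $R_n=\avg{\ind_{\ge s_n}}$ and $r=1-\varepsilon$.
  \item[(b)] $p>0$ is fixed, $S_n$ conditioned on $S_n>1$ converges in
   distribution to some $S$ with $\P(S\ge4)>0$, and
   $\E[S_n\mid S_n>1]\to\E[S]<\infty$. In this case, put
   \[
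    R_n=\avg{1-\delta}\qquad\text{and}\qquad
    r=\frac{\E[(S-1)(1-\delta(S))]}{\E[S-1]}.
   \]
 \end{enumerate}
 Then $\rho\ge\sqrt{R_n}+o_\P(1)$ and $\E[R_n]\to r>0$. If moreover
 $\Var(R_n)\to0$, as is the case when the list of community sizes is
 deterministic, then Diamond Percolation achieves weak recovery with
 $\rho\ge\sqrt r+o_\P(1)$.
\end{theorem}

Both values of $r$ are those of \cite[Section~4.3]{GD}. In case~(b), this is
because $(s-1)(1-\delta(s))$ is the expected number of other vertices in the
block of $\cD(H)$ that contains vertex~$1$. In~\cite{GD}, weak recovery is
asserted with no condition on $\Var(R_n)$. The next example shows that some
such condition is required in both cases.

\begin{example}\label{ex:counter}
 Let $p=1$, $q=0$ and $k=\lfloor\sqrt n\rfloor$, and let $s$ be either
 $\lfloor\log n\rfloor$ or $4$. Toss a fair coin. On heads, plant $k+1$
 communities of size $s$. On tails, plant one community of size $s$ and
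 $k\binom s2$ communities of size~$2$. All other vertices are singletons. Then
 $m_T=(k+1)\binom s2$ is deterministic, and Assumptions~\ref{ass:sparse}
 and~\ref{ass:conc} hold.

 For $s=s_n=\lfloor\log n\rfloor$, condition~(a) holds with $\varepsilon=1/2$,
 and so does the stronger condition on $p$ used in~\cite{GD}. For $s=4$,
 condition~(b) holds with $\P(S=4)=1/4$ and $\P(S=2)=3/4$. On tails, however,
 only the community of size $s$ is found, so that $\rho^2\le m_C/m_T=1/(k+1)$.
 This happens with probability $1/2$, so weak recovery fails.
\end{example}

The gap in~\cite{GD} is the same in both proofs: a mean given $T$ is replaced by
an unconditional mean. In case~(b) with $q=0$, the condition $\Var(R_n)\to0$ is
in fact necessary for the bound $\rho\ge\sqrt r+o_\P(1)$, as we check at the end
of Appendix~\ref{app:general}.

\section{Recovery of Power-law Partitions}\label{sec:powerlaw}

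We use the construction of~\cite{GD}. Fix $\tau>2$ and let $k=k_n\le n$. Let
$V=(V_1,\dots,V_k)$ have independent entries with $\P(V_a>v)=v^{-\tau}$ for
$v\ge1$. Given $V$, each vertex independently receives the label $a$ with
probability $\Pi_a=V_a/\sum_bV_b$. The communities are the nonempty label
classes.

\begin{corollary}\label{cor:powerlaw}
 Let $q=O(1/n)$ and $k\gg\max\{\sqrt n,n^{1/(\tau-1)}\}$. If $\tau=3$, suppose
 also that $k\gg\sqrt{n\log n}$. Then Diamond Percolation achieves
 \begin{enumerate}
  \item exact recovery if $p^2\ge\frac{3\tau}{\tau-1}\frac{k\log n}{n}$;
  \item almost exact recovery if $np^2/k\to\infty$;
  \item weak recovery if $p>0$ is fixed and $k\sim n/s$ for a constant $s>1$.
 \end{enumerate}
\end{corollary}

For $\tau\ne3$ this contains the corollary in \cite[Section~5.3]{GD}. For
$\tau=3$, that corollary is stated for all $k\gg\sqrt n$. Our computation of
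$\E[S_n^2]$ has an extra logarithm there, and we make no claim in the remaining
window. The proof needs neither the limiting law of the community sizes nor the
concentration of $m_T$. Part~3 shows that weak recovery of power-law partitions
is unaffected by Example~\ref{ex:counter}.

\section{Discussion and Future Work}\label{sec:discussion}

\noindent\textbf{Longer paths.} The proof of Lemma~\ref{lem:pair} looks only at
paths of length two, and we do not claim that $sp^2\to\infty$ is necessary. Any
sharper bound on $\delta$ can be inserted directly into
Proposition~\ref{prop:main}(i).

\medskip
\noindent\textbf{A few false merges.} Assumption~\ref{ass:sparse} excludes all
merges, although almost exact and weak recovery can tolerate some. It would be
interesting to know how much larger $q$ may be in these two regimes.

\appendix

\section{Proofs for Section~\ref{sec:framework}}

\subsection{Proof of Lemma~\ref{lem:merge}}

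If $C\not\preceq T$, then an edge between two communities is kept. Condition on
$T$, and let $i,j$ lie in different communities. Their number of common
neighbors is a sum of independent indicators, is independent of the edge $ij$,
and has mean $w\le|T(i)|pq+|T(j)|pq+nq^2$. By a union bound over pairs of
indicators, $ij$ is present and kept with probability at most
\[
 \frac{qw^2}2\le\frac32\left(|T(i)|^2p^2q^3+|T(j)|^2p^2q^3+n^2q^5\right).
\]
Sum over $i<j$ and take expectations, using $\E\sum_i|T(i)|^2=n\E[S_n^2]$. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

Put $x=sp^2$ and $K=9e^6$. Both bounds exceed $1$ when $x<4$, so assume that
$x\ge4$, and hence $s\ge4$.

If $1$ and $2$ are separated, then either they have no common neighbor, or they
have a common neighbor $u$ such that the edge $uv$ is deleted for some
$v\in\{1,2\}$. In the second case, at most one of the $s-3$ vertices outside
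$\{1,2,u\}$ is adjacent to both $u$ and $v$. This event does not involve the
edges $1u$ and $2u$. Summing over $u$ and $v$ gives
\begin{align*}
 \delta(s)&\le(1-p^2)^{s-2}
   +2(s-2)p^2\left[(1-p^2)^{s-3}+(s-3)p^2(1-p^2)^{s-4}\right]\\
 &\le(1+2x+2x^2)(1-p^2)^{s-4}\ \le\ 3e^6x^2e^{-x-x^2/(2s)},
\end{align*}
where the last step uses $1-t\le e^{-t-t^2/2}$ for $t=p^2$. The two bounds now
follow from $x^2e^{-x^2/(2s)}\le s$ and $x^2e^{-x/2}\le3$, respectively. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

For $A\in T$, let $Y_A$ be the number of pairs in $A$ that $\cD(G[A])$
separates, and let $Y=\sum_AY_A$. Given $T$, the variables $Y_A$ are
independent, with
\[
 0\le Y_A\le m_A\qquad\text{and}\qquad\E[Y_A\mid T]=m_A\delta(|A|).
\]
An edge kept in $G[A]$ is also kept in $G$, so $m_{CT}\ge m_T-Y$. By
Lemma~\ref{lem:merge}, w.h.p.\ $C\preceq T$, and then $m_C=m_{CT}$.

\smallskip
(i) It suffices to show that $Y=0$ w.h.p. Fix a root in each community $A$. If
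$\cD(G[A])$ separates no vertex from the root, then $Y_A=0$. Hence
\[
 \P(Y>0\mid T)\le\sum_{A\in T}(|A|-1)\delta(|A|)\pto0,
\]
and $\P(Y>0)\to0$ by bounded convergence.

\smallskip
For the other two parts, w.h.p.\ we have $C\preceq T$ and $0<m_T<N$. On this
event, \eqref{eq:rho} gives $\rho\ge0$ and
\begin{equation}\label{eq:rhoY}
 \rho^2=\frac{m_C}{m_T}\cdot\frac{N-m_T}{N-m_C}
 \ge\left(1-\frac Y{m_T}\right)\left(1-\frac{m_T}N\right)
 =1-\frac Y{m_T}+o_\P(1).
\end{equation}
It remains to bound $Y/m_T$ and take square roots.

\smallskip
(ii) Communities of size less than $s_n$ contribute at most
$1-\avg{\ind_{\ge s_n}}$ to $Y/m_T$. By Lemma~\ref{lem:pair}, the contribution
of the others has conditional mean at most $Ke^{-s_np^2/2}\to0$. By Markov's
inequality it is $o_\P(1)$.

\smallskip
(iii) Lemma~\ref{lem:pair} and the inequality $x^2e^{-x/2}\le3$ give
$\binom s2\delta(s)\le2K/p^4$ for every $s$. Since $Y_A^2\le m_AY_A$,
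\[
 \Var(Y\mid T)\le\sum_{A\in T}m_A^2\,\delta(|A|)\le\frac{2K}{p^4}\,m_T.
\]
As $m_T\pto\infty$, Chebyshev's inequality given $T$ yields
$Y/m_T=\avg\delta+o_\P(1)$. \qed

\section{Proofs for General Partitions (Section~\ref{sec:recovery})}
\label{app:general}

\subsection{Proof of Theorem~\ref{thm:exact}}

By Lemma~\ref{lem:pair}, w.h.p.\
$\sum_A(|A|-1)\delta(|A|)\le2Km_Te^{-s_np^2}$. The right-hand side has mean
$2K\mu_ne^{-s_np^2}\to0$, so Proposition~\ref{prop:main}(i) applies. \qed

\subsection{Proof of Theorem~\ref{thm:almost}}

By \eqref{eq:average}, the variable $(m_T/\mu_n)\avg{\ind_{<s_n}}$ has mean
$\varepsilon_n(s_n)\to0$. Since $m_T/\mu_n\pto1$, we get
$\avg{\ind_{\ge s_n}}\pto1$, and Proposition~\ref{prop:main}(ii) gives
$\rho\pto1$. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}

The bound $\rho\ge\sqrt{R_n}+o_\P(1)$ is part (ii) or (iii) of
Proposition~\ref{prop:main}. The variable $Z=m_T/\mu_n$ has mean~$1$ and tends
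to $1$ in probability, so $\E|Z-1|=2\E[(1-Z)^+]\to0$. As $0\le R_n\le1$, it
follows that $\E[R_n]=\E[ZR_n]+o(1)$, and we evaluate $\E[ZR_n]$ by
\eqref{eq:average}. In case~(a) it equals $1-\varepsilon_n(s_n)\to r>0$. In
case~(b) it equals
\[
 1-\frac{\E[(S_n-1)\delta(S_n)\mid S_n>1]}{\E[S_n-1\mid S_n>1]},
\]
which tends to $r$ because $(s-1)\delta(s)$ is bounded, by Lemma~\ref{lem:pair}.
The edge $12$ is kept when the five edges $12,13,23,14,24$ are present, so
\begin{equation}\label{eq:diamond}
 1-\delta(s)\ge p^5\qquad\text{for }s\ge4,
\end{equation}
and thus $r>0$. Finally, if $\Var(R_n)\to0$ then $R_n\pto r$. \qed

\medskip
\noindent\textbf{Necessity of the variance condition.} Consider case~(b) with
$q=0$. Then $m_C=m_T-Y$, so the identity in \eqref{eq:rhoY} and the proof of
Proposition~\ref{prop:main}(iii) give $\rho^2=R_n+o_\P(1)$. If
$\rho\ge\sqrt r+o_\P(1)$, then $\E[(r-R_n)^+]\to0$. Together with $\E[R_n]\to r$
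this gives $\E|R_n-r|\to0$, and hence $\Var(R_n)\to0$.

\section{Proofs for Power-law Partitions (Section~\ref{sec:powerlaw})}

\begin{proof}[Proof of Corollary~\ref{cor:powerlaw}]
Given $V$ and the label $a$ of vertex $i$, the size $|T(i)|$ is distributed as
$1+\Bin(n-1,\Pi_a)$. Its second moment is at most
$1+3n\Pi_a+n^2\Pi_a^2\le3+3n^2\Pi_a^2$. Since all $V_b\ge1$, we have
$\Pi_a\le\min\{V_a,k\}/k$, and so
\[
 \E[S_n^2]\le3+3n^2\sum_a\E[\Pi_a^3]
 \le3+\frac{3n^2}{k^2}\left(1+\int_1^k3v^{2-\tau}\,dv\right).
\]
The integral is $O(1)$ for $\tau>3$, $O(\log k)$ for $\tau=3$ and
$O(k^{3-\tau})$ for $\tau<3$. In each case, the hypothesis on $k$ gives
$\E[S_n^2]=o(n)$. Hence Assumption~\ref{ass:sparse} holds. Also
$\mu_n\le n\E[S_n]=o(n^{3/2})$, so $m_T/N\pto0$.

Put $\lambda=\frac{\tau-1}\tau\frac nk$. Since $\E[V_1]=\tau/(\tau-1)$ and all
$V_a\ge1$, the law of large numbers shows that the event
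$\mathcal E=\{\min_an\Pi_a\ge0.9\lambda\}$ holds w.h.p.

\smallskip
(1) By Lemma~\ref{lem:pair},
$\sum_A(|A|-1)\delta(|A|)\le K\sum_ie^{-p^2|T(i)|/2}$. Given $V$, on
$\mathcal E$, each $|T(i)|$ stochastically dominates $\Bin(n,0.9\lambda/n)$. The
right-hand side therefore has conditional mean at most
\[
 Kn\exp\left(-0.9\lambda(1-e^{-p^2/2})\right)
 \le Kne^{-0.35\lambda p^2}\le Kn^{-0.05}.
\]
Here we used $1-e^{-t/2}\ge0.39t$ on $[0,1]$ and $\lambda p^2\ge3\log n$.
Proposition~\ref{prop:main}(i) applies.

\smallskip
(2) Choose $s_n$ with $p^{-2}\ll s_n\ll n/k$. There are at most $k$ communities,
so $m_T\ge\frac n2(\frac nk-1)$ by the Cauchy--Schwarz inequality. Communities
of size less than $s_n$ contain at most $ns_n/2$ pairs. Thus $m_T\to\infty$ and
$\avg{\ind_{\ge s_n}}\to1$, and Proposition~\ref{prop:main}(ii) applies.

\smallskip
(3) Let $L$ be the number of communities of size at least $4$. They contain at
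least $L$ pairs, while the other communities contain at most $n$. By
\eqref{eq:diamond}, $\avg{1-\delta}\ge p^5L/(L+n)$. As $\lambda$ tends to a
positive constant, there is a $c>0$ such that, on $\mathcal E$ and for large
$n$,
\[
 \E[L\mid V]\ge k\,\P\big(\Bin(n,0.9\lambda/n)\ge4\big)\ge2cn.
\]
A function of $n$ independent variables that changes by at most $1$ when one
variable is changed has variance at most $n/4$ \cite[Corollary~3.2]{BLM}. Given
$V$, this applies to $L$ as a function of the labels. By Chebyshev's inequality,
$m_T\ge L\ge cn$ w.h.p., and Proposition~\ref{prop:main}(iii) gives
$\rho\ge\sqrt{p^5c/(1+c)}+o_\P(1)$.
\end{proof}

\end{document}
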